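\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Universality in the bulk for complex sample covariance matrices of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

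\begin{abstract}
Let $Y$ be an $N\times p$ matrix with i.i.d.\ standardized complex entries having $2+\varepsilon$ moments, where $p\ge N$ may grow at any rate. We show that the local eigenvalue statistics of $YY^*$ are given by the sine kernel in almost all of the spectrum if and only if a typical diagonal entry of $YY^*$ lies within $\sqrt p$ of another one. When a typical diagonal entry has no such neighbor, the statistics are Poisson. We also obtain the sine kernel at prescribed energies. With four moments, it holds at every bulk energy for every $p\ge N$.
\end{abstract}

\section{Introduction}
\subsection{Model and results}
Let $Y$ be an $N\times p$ matrix whose entries are i.i.d.\ with a fixed distribution $F$ on $\C$. Our only assumption is that
\begin{equation}\label{hyp}
\E Y_{11}=\E Y_{11}^2=0,\qquad \E|Y_{11}|^2=1,\qquad \E|Y_{11}|^{2\theta}<\infty\quad\text{for some }\theta\in(1,2).
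\end{equation}
We let $N\to\infty$, and $p=p(N)\ge N$ is \emph{arbitrary}; for $p<N$ one exchanges $Y$ and $Y^*$. Since no single normalization suits all shapes, we work with $M=YY^*$. Its eigenvalues are $\lambda_1\le\dots\le\lambda_N$, and $\bar\rho=\E\sum_i\delta_{\lambda_i}$ is their mean counting measure.

As in \cite{Pe}, the local eigenvalue statistics at an energy $u$, with scaling factor $\rho_N>0$, are
$$S_N^{(m)}(f,u,\rho_N)=\sum_{i_1,\dots,i_m\text{ distinct}}f\big(\rho_N(\lambda_{i_1}-u),\dots,\rho_N(\lambda_{i_m}-u)\big).$$
We say that \emph{the sine kernel holds at} $u=u_N$ if, for every $m$ and every continuous $f$ with compact support,
\begin{equation}\label{sine}
\lim_{N\to\infty}\E S_N^{(m)}(f,u,\rho_N)=\int_{\R^m}f(x)\det\Big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big)_{i,j=1}^m dx.
\end{equation}
In this generality the spectral measure need not converge, so we describe the bulk without reference to a limiting law. We say that \emph{bulk universality holds} if there are Borel sets $U_N$ with $\bar\rho(U_N)/N\to1$ such that the sine kernel holds, with some scaling factor, at every sequence $u_N\in U_N$.

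Whether this happens is decided by the number
$$q_N=\P\big(\,|M_{ii}-M_{11}|\le\sqrt p\ \text{ for some }i\ne1\,\big).$$

\begin{theo}\label{T1}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Bulk universality holds if and only if $q_N\to1$.
\item[(ii)] Let $\cN(x)=\bar\rho((-\infty,x])$, and let $U$ be uniform on $[0,N]$ and independent of $Y$. If $q_N\to0$, the points $\cN(\lambda_i)-U$ converge in law to the Poisson process of intensity one.
\end{enumerate}
\end{theo}

The next theorem gives the sine kernel at prescribed energies. It follows from a general local criterion, Proposition \ref{Preg}.

\begin{theo}\label{T2}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Suppose that $(M_{11}-p)/\sqrt{Np}\to0$ in probability. This is the case if $p=O(N)$, and also for every $p\ge N$ if $\E|Y_{11}|^4<\infty$. Then, for $\epsilon>0$ and $|v_N|\le1-\epsilon$, the sine kernel holds at
$$u=N+p+2v_N\sqrt{Np},\qquad\text{with}\quad\rho_N=\frac{\sqrt{Np(1-v_N^2)}}{\pi u}.$$
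\item[(ii)] Suppose that $\P(|Y_{11}|>y)$ is regularly varying of index $-\alpha$, where $2<\alpha<4$. Choose $b=b(p)$ with $p\,\P(|Y_{11}|^2>b)\to1$, and let $\varphi_0$ be the density of the stable limit of $(M_{11}-p)/b$. Suppose that $N\sqrt p/b\to\infty$ and $Np/b^2\to r\in[0,\infty)$. Then, for every $v\in\R$, the sine kernel holds at $u=p+vb$ with $\rho_N=N\varphi_r(v)/b$. Here $\varphi_r$ is the free convolution of $\varphi_0$ with the semicircle law of variance $r$.
\end{enumerate}
\end{theo}

The case $r=\infty$ of (ii) falls under (i).

\begin{remark}\label{Rmom}
If $\E|Y_{11}|^\alpha<\infty$ with $2<\alpha<4$, then $q_N\to1$ whenever $p=O(N^{2\alpha/(4-\alpha)})$. In particular, bulk universality holds for every $F$ as in \eqref{hyp} when $p=O(N^2)$. These exponents cannot be increased: for regularly varying tails, $q_N\to1$ exactly when $N\sqrt p/b\to\infty$, and $q_N\to0$ when $N\sqrt p/b\to0$. These facts are checked in Section \ref{Ssuf}.
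\end{remark}

\begin{remark}
Continuity of $f$ cannot be replaced by boundedness, as in \cite{Pe}, because $F$ may be discrete. Our proof uses $\theta>1$, and we do not settle whether Theorem \ref{T1} remains true with a second moment alone. Real matrices are not treated.
\end{remark}

For $p/N\to\gamma<\infty$, the sine kernel was obtained for Gauss divisible entries by Ben Arous and P\'ech\'e \cite{BP}, following Johansson \cite{Jo}. Building on \cite{EPRSY}, P\'ech\'e \cite{Pe} removed Gauss divisibility and proved \eqref{sine} for $m=2$, for entries with a $\mathcal C^6$ density and exponential decay. Tao and Vu \cite{TV} treated entries with a large finite moment by comparison. The relaxation flow gave energy-averaged universality for real and complex matrices \cite{ESYY,PY}. For Wigner matrices, Aggarwal \cite{Agg} reached $2+\varepsilon$ moments, using the fixed energy theorem of Landon, Sosoe and Yau \cite{LSY}. The works on covariance matrices just cited keep $p/N$ bounded, and then $q_N\to1$ automatically.

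Theorem \ref{T1} describes a transition of the kind found in the Rosenzweig--Porter model \cite{RP}, the sum of a random diagonal matrix and a small independent Gaussian matrix. See \cite{LSY,vSW} for its two phases. In our case the diagonal and off-diagonal entries are dependent, and the law of $M_{11}$ may be irregular on many scales.

\subsection{The idea of the proof}
The off-diagonal entries of $M$ have size $\sqrt p$. They spread the spectral measure of each row over a window of some width $t$, so an energy $u$ interacts mainly with the rows whose squared norm lies in a certain interval of length about $t$. We call these rows \emph{resonant}. Their number is of order $t^2/p$, and a covering argument shows that it diverges at most energies when $q_N\to1$.

This number may diverge arbitrarily slowly, so no power of $N$ or $\log N$ can be lost in the estimates. We first prove a local law without such losses. We then remove $n$ resonant rows and put them back. Their projections on the eigenvectors near $u$ are asymptotically Gaussian, and the resulting model is determinantal. A saddle point analysis gives the sine kernel when $n\to\infty$ after $N\to\infty$. If $q_N\not\to1$, a positive fraction of the rows each carry an eigenvalue of their own, and linear statistics fluctuate too much for the sine process.

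Several ingredients come from earlier work. The Gaussian description of an added row is that of the bead process \cite{NV,Hu}. Himwich \cite{Him} derived universality for Wigner matrices by adding polylogarithmically many Gaussian rows. Removing a fixed number of rows and then letting that number grow is also used in \cite{BCHHK} for sparse graphs. The kernel that we analyze is due to Metcalfe \cite{Met}, who studied it for $n$ proportional to the dimension. The local law is proved by descending through scales as in \cite{CMS}, with a symmetry argument in the spirit of \cite{Ch}.

Section \ref{S2} establishes the local criterion and Section \ref{S3} deduces the theorems. The local law is proved in Appendix \ref{AA}, and two estimates for a single row in Appendix \ref{AB}. Throughout, $N$ is large. The constants $c,C>0$ may depend on $F$ and on the parameter $K$ below, and $x\asymp y$ means $cx\le y\le Cx$. We write $B(x,y)=[x-y,x+y]$, and $\|A\|_\theta$ for the Schatten norm.

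\section{Statistics at a regular energy}\label{S2}
Let $X$ be a row of $Y$, and let $\nu$ be the law of $D=\|X\|^2$. Let $\cX$ be the $\sigma$-field generated by the unordered entries of $X$. Given $\cX$, the row is a uniform permutation of a fixed vector. Set
$$R=1+\frac1p\sum_j|X_j|^{2\theta}+\Big|\frac1{\sqrt p}\sum_jX_j\Big|^{2\theta}.$$
Then $D/p\le R^{1/\theta}$, and $\E R\le C$ by Rosenthal's inequality. We fix $\kappa\in(1,\theta)$.

\subsection{The Mar\v cenko--Pastur equation}
Let $\mu(dx)=\frac Npx^2\nu(dx)$. For $w$ in the upper half-plane $\C^+$, put
$$\psi(w)=\int\frac{x\,\nu(dx)}{x-w},\qquad\Phi(w)=w\Big(1-\frac Np\psi(w)\Big)=w+N-\int\frac{\mu(dx)}{x-w},\qquad I(w)=\int\frac{\mu(dx)}{|x-w|^2}.$$
A direct computation and the Cauchy--Schwarz inequality give
\begin{equation}\label{basic}
\Im\Phi(w)=(1-I(w))\Im w,\qquad|\Phi(w)-w|\le|w|\sqrt{I(w)N/p}.
\end{equation}
We use the following facts from \cite{SC}. For $z\in\C^+$, the equation $\Phi(\omega)=z$ has a unique solution $\omega(z)\in\C^+$. The function $-p/\omega$ is the Stieltjes transform of $(p-N)\delta_0+\rho$, where $\rho$ is a measure of mass $N$ on $[0,\infty)$, and it extends continuously to $\R\setminus\{0\}$. Thus $\rho$ has a density on $(0,\infty)$. Where this density is positive,
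\begin{equation}\label{dens}
\rho(u)=\frac{p\,\Im\omega(u)}{\pi|\omega(u)|^2},\qquad I(\omega(u))=1.
\end{equation}

\begin{definition}
Let $K\ge1$, $w\in\C^+$, $t=\Im w$ and $\Phi(w)=u+i\eta_*$. The pair $(w,g)$ is \emph{$K$-admissible} if $I(w)\le1$, both $|w|$ and $u$ belong to $[p/K,Kp]$, and
\begin{equation}\label{adm}
N\,\E\Big[R\Big(\frac t{|D-w|}\Big)^\kappa\Big]\le g\le\frac{Kt^2}p.
\end{equation}
A real number $u$ is \emph{$K$-regular} if $u=\Phi(w)$ for some $w$ such that $(w,Kt^2/p)$ is $K$-admissible.
\end{definition}

The goal of this section is the following criterion.

\begin{prop}\label{Preg}
Fix $K$, and let $u=u_N$ be $K$-regular with $t/\sqrt p\to\infty$. Then the sine kernel holds at $u$ with $\rho_N=\rho(u)$, and the points $\rho(u)(\lambda_i-u)$ converge in law to the sine process.
\end{prop}

We begin with the stability of the equation. Recall that if $w_1,w_2\in\C^+$ are at bounded hyperbolic distance, then $\Im w_1\asymp\Im w_2$ and $|x-w_1|\asymp|x-w_2|$ for all real $x$. Recall also that analytic self-maps of $\C^+$ do not increase this distance (Schwarz--Pick).

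\begin{lemma}\label{Lstab}
Let $(w,g)$ be $K$-admissible, and write $\omega_y=\omega(u+iy)$.
\begin{enumerate}
\item[(a)] For $L\ge1$, the part of $I(w)$ coming from $\{|x-w|>Lt\}\cup\{x>2Kp\}$ is at most $CL^{\kappa-2}+o(1)$.
\item[(b)] For $z\in\C^+$ we have $z-\Phi(w)=Q\,(\omega(z)-w)$, where $\Re Q\ge c$ and $|Q-1|^2\le I(w)I(\omega(z))\le1$. In particular $w=\omega(u)$ if $\eta_*=0$. For $y\ge\eta_*$ and $x\in\R$,
\begin{equation}\label{curve}
\Im\omega_y\asymp t+y,\qquad|x-\omega_y|\asymp|x-w|+y.
\end{equation}
\item[(c)] If $y\ge\eta_*$ and $w'$ is at bounded hyperbolic distance from $\omega_y$, then $|\Phi(w')-\Phi(\omega_y)|\asymp|w'-\omega_y|$ and $|\Phi'(w')|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The region $x>2Kp$ contributes at most $4\P(D>2p)=o(1)$. By \eqref{adm}, the rest contributes at most $CL^{\kappa-2}pg/t^2$.

(b) The difference quotient of $\Phi$ is $Q(w,w')=1-\int\frac{\mu(dx)}{(x-w)(x-w')}$. It satisfies
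\begin{equation}\label{quot}
|Q-1|^2\le I(w)I(w'),\qquad2\Re Q=2-I(w)-I(w')+\int\frac{|w'-\bar w|^2\,\mu(dx)}{|x-w|^2|x-w'|^2}.
\end{equation}
Take $w'=\omega(z)$, so that $I(w')<1$. If $|x-w|\le Lt$, then $|x-w'|\le(L+1)|w'-\bar w|$. For a large constant $L$, part (a) therefore gives $2\Re Q\ge\frac12(L+1)^{-2}$. Finally, $\omega_y-w=i(y-\eta_*)/Q$ and $\eta_*\le t$, which yields \eqref{curve}.

(c) The upper bounds follow from $I(w')\le CI(\omega_y)\le C$. For the lower bound, write
$$\frac{Q(\omega_y,w')}{\bar\omega_y-w'}=\frac{1-I(\omega_y)}{\bar\omega_y-w'}+\int\frac{\mu(dx)}{|x-\omega_y|^2(x-w')}.$$
Both terms have nonnegative imaginary part. By (a) and \eqref{curve}, the region $|x-w|>Lt$ contributes at most $1/2$ to $I(\omega_y)$ when $L$ is large. Hence the imaginary part is at least $c/(t+y)$, and $|Q|\ge c$.
\end{proof}

At a $K$-regular energy $I(w)=1$, so (a) provides a constant $L_0=L_0(K)$ such that
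\begin{equation}\label{many}
N\,\P(|D-w|\le L_0t)\ge c\,t^2/p.
\end{equation}

\subsection{Concentration results}
For any matrix $Y$ with $p$ columns, define
$$G(z)=(Y^*Y-z)^{-1},\qquad A(z)=1+zG(z),\qquad\Omega(z)=-\frac p{\Tr G(z)},$$
so that $\Tr A=p(1-z/\Omega)$. Given an admissible pair, set
$$k(y)=g\max\big(y/t,(y/t)^\kappa\big),\qquad h(y)=\frac{p\,k(y)}y,\qquad\eta_0=\max(\eta_*,t/g).$$
From \eqref{adm} and $\P(D\le2p)\ge1/2$ we get
\begin{equation}\label{kh}
h(y)\le C(t+y),\qquad cN\le k(Kp)\le Cp.
\end{equation}

\begin{prop}\label{Ploc}
Let $(w,g)$ be $K$-admissible with $g\ge1$. Let $Y$ have $N'$ independent rows distributed as $X$, where $N-\sqrt g\le N'\le N$. Let $\epsilon>0$, $m\ge1$ and $\eta\in[\eta_0,Kp]$. With probability at least $1-C_{m,\epsilon}k(\eta)^{-m}$, we have $|\Omega(u+i\eta)-\omega_\eta|\le\epsilon h(\eta)$, and the nonzero eigenvalues of $Y^*Y$ satisfy
\begin{equation}\label{count}
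\#\{a:|\lambda_a-u|\le y\}\le Ck(y)\qquad\text{for all }y\ge\eta.
\end{equation}
\end{prop}

The proof is given in Appendix \ref{AA}. Since $k(2y)\le2^\kappa k(y)$ and $\kappa<\theta$, a dyadic summation shows that \eqref{count} and \eqref{kh} imply
\begin{equation}\label{schatten}
\Big(\sum_a\Big(\frac{\lambda_a}{|\lambda_a-u|+\eta}\Big)^\theta\Big)^{1/\theta}\le C\,h(\eta)\,k(\eta)^{1/\theta-1}.
\end{equation}
In particular, $\|A(u+i\eta)\|_\theta$ obeys the same bound.

\subsection{Asymptotics of a correlation kernel}
The notation of this subsection is independent of the above.

\begin{prop}\label{Pker}
For each $n$, let $x_1,\dots,x_J$ be distinct real numbers with $J>n$, and put $s(\zeta)=\sum_a(x_a-\zeta)^{-1}$. Assume that, as $n\to\infty$, $s(n\zeta)$ tends to a constant $s_\infty=\beta+i\pi$, $\beta\in\R$, locally uniformly on $\C^+$. Let $\mathbf g_a$ be independent standard complex Gaussian vectors in $\C^n$. Then the zeros of $\det\sum_a\mathbf g_a\mathbf g_a^*/(x_a-\zeta)$ converge in law to the sine process.
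\end{prop}

\subsubsection{Rewriting the kernel}
By the Schur complement formula, the zeros are the eigenvalues of the compression of $\mathrm{diag}(x_a)$ to a uniformly random subspace of codimension $n$. By \cite[Section 1.4]{Met}, they form a determinantal process with kernel
$$\mathcal K(x,y)=\sum_{x_a>x}\frac{(x_a-x)^{n-1}}{(n-1)!}\,\frac{\partial^n}{\partial y^n}\prod_{a'\ne a}\frac{y-x_{a'}}{x_a-x_{a'}}.$$
(For $y>x$, \cite{Met} writes minus the sum over $x_a<x$. This is the same, because the sum over all $a$ vanishes by Lagrange interpolation.)

Let $P(z)=\prod_a(z-x_a)$. By Hurwitz's theorem there are points $\zeta_n\to\zeta_\infty=-1/s_\infty$ with $\zeta_ns(n\zeta_n)=-1$. Let $\mathcal C$ be the circle $|v|=|\zeta_n|$. Fix a small $\epsilon>0$. Let $\Upsilon$ be the upward contour, symmetric about $\R$, whose upper half consists of
$$\Upsilon_1=\big[\tfrac xn,\tfrac xn+i\epsilon\Im\zeta_n\big],\quad\Upsilon_2=\big[\tfrac xn+i\epsilon\Im\zeta_n,\epsilon\zeta_n\big],\quad\Upsilon_3=[\epsilon\zeta_n,\zeta_n/\epsilon],\quad\Upsilon_4=\zeta_n/\epsilon+i\R_+.$$
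We write the derivative as a Cauchy integral over $n\mathcal C$, and the sum as a sum of residues to the right of $n\Upsilon$. After rescaling by $n$,
\begin{equation}\label{double}
\mathcal K(x,y)=\frac1{2\pi i}\int_{\bar\zeta_n}^{\zeta_n}\frac{(v-x/n)^{n-1}}{(v-y/n)^{n+1}}dv-\frac1{(2\pi i)^2}\oint_{\mathcal C}dv\int_\Upsilon\frac{(z-x/n)^{n-1}P(nv)}{(v-y/n)^{n+1}P(nz)}\frac{dz}{v-z}.
\end{equation}
The first integral runs over the right arc of $\mathcal C$ and accounts for the pole at $z=v$.

\subsubsection{Saddle point analysis}
Let $x,y$ stay bounded. The first integrand in \eqref{double} tends to $v^{-2}e^{(y-x)/v}$, so the first term tends to
$$e^{\beta(x-y)}\frac{\sin\pi(x-y)}{\pi(x-y)}.$$
The exponential factor does not affect determinants. It remains to show that the double integral tends to zero uniformly.

On $\mathcal C$, the function $\log|P(nv)|$ is concave in $\cos\arg v$ and stationary at $\zeta_n$. Hence $|P(nv)|\le|P(n\zeta_n)|$ there. The double integral is therefore at most
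\begin{equation}\label{rest}
C\int_{\Upsilon\cap\C^+}E_n(z)\Big(1+\log^+\frac1{|z-\zeta_n|}\Big)|dz|,\qquad E_n(z)=\frac{|z-x/n|^{n-1}|P(n\zeta_n)|}{|\zeta_n|^n|P(nz)|}.
\end{equation}
On compact subsets of $\C^+$ we have $E_n\asymp e^{-n\Re f_n}$, where
$$f_n(z)=-\int_{\zeta_n}^z\Big(s(nv)+\frac1v\Big)dv\longrightarrow\frac z{\zeta_\infty}-1-\log\frac z{\zeta_\infty}.$$
Since $f_n(\zeta_n)=f_n'(\zeta_n)=0$, this gives $\Re f_n(z)\ge c|z-\zeta_n|^2$ on $\Upsilon_3$. It also gives $\Re f_n\ge1$ on $\Upsilon_2$ if $\epsilon$ is small.

On a vertical line $z=a+i\tau$ we have $\partial_\tau\log|P(nz)|=n\Im s(nz)$, and $\tau\Im s(nz)$ is nondecreasing. For small $\epsilon$, the latter quantity is at most $1/2$ on $\Upsilon_1$ and at least $2$ on $\Upsilon_4$. So $E_n$ increases along $\Upsilon_1$, and $\tau^nE_n$ decreases along $\Upsilon_4$. The pieces $\Upsilon_1,\Upsilon_2,\Upsilon_4$ thus contribute $O(e^{-cn})$, and \eqref{rest} is $O(n^{-1/2}\log n)$. This proves Proposition \ref{Pker}. \qed

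\subsection{Proof of Proposition \ref{Preg}}
Passing to subsequences, we assume that $p/N$ is either bounded or tends to infinity. Here $g=Kt^2/p\to\infty$. Set $\delta=1/\rho(u)$, so that $\delta\asymp p/t\asymp t/g$. For fixed $L$ we have $k(L\delta)\asymp L$ and $h(L\delta)=Kt$. By Proposition \ref{Ploc} and \eqref{kh}, the number of eigenvalues in $B(u,L\delta)$ has bounded moments of every order. It is therefore enough to prove convergence in law.

\paragraph{Step 1: resonant rows.}
By \eqref{many}, \eqref{adm} and Markov's inequality, $N\P(|D-w|\le L_0t,\,R\le C)\ge cg$. Apply Hoeffding's inequality to the entries truncated at $p^{1/10}$. Outside an $\cX$-measurable event of probability $e^{-\sqrt p}$, the bound $R\le C$ then implies $D=p+o(p)$ and $\sum_jX_j^2=o(p)$. Now split the range of $D$ into $\lceil\sqrt g\,\rceil$ equal intervals. We obtain a number $x_*\sim p$ with $|x_*-w|\le Ct$, and a permutation invariant set $\cR$ of rows with $N\P(\cR)\to\infty$, on which uniformly
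\begin{equation}\label{res}
D=x_*+o(t),\qquad R\le C,\qquad\textstyle\sum_jX_j^2=o(p).
\end{equation}

If $p/N\to\infty$, then \eqref{basic} gives $t\le|u-w|=o(p)$, and hence $u\sim p$. If $p/N$ is bounded, then $I(w)=1$ and the law of large numbers force $|w-p|\ge cp$, and hence $t\asymp p$. In this second case we redefine $\cR=\C^p$ and $x_*=p$. Then $(D-x_*)/t\to0$ in probability and $R$ is tight.

Fix $n$. Consider a matrix $Y^\circ$ with $N-n$ independent rows, and an independent matrix $\mathsf X$ with $n$ independent rows conditioned to lie in $\cR$. Put all these rows in random order. The density of the resulting law with respect to that of $Y$ is $\binom{\mathsf N}n/\E\binom{\mathsf N}n$, where $\mathsf N$ counts the rows in $\cR$. As $\mathsf N$ is binomial with diverging mean, this density tends to $1$ in $L^1$. We may therefore assume that
$$Y^*Y=Y^{\circ*}Y^\circ+\mathsf X^*\mathsf X.$$
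From now on $G,A,\Omega$ refer to $Y^\circ$. Proposition \ref{Ploc} applies to $Y^\circ$ with constants independent of $n$. Let $(\lambda_a^\circ,v_a)_{a\le p}$ be the eigenvalues and orthonormal eigenvectors of $Y^{\circ*}Y^\circ$. Put $x_a=(\lambda_a^\circ-u)/\delta$ and $\xi_a=\mathsf Xv_a\in\C^n$.

\paragraph{Step 2: Gaussian projections.}
Fix $L$. The number of $a$ with $|x_a|\le L$ is tight. We claim that, given $Y^\circ$, the corresponding $\xi_a$ are asymptotically independent standard complex Gaussian vectors.

Suppose first that $p/N$ is bounded, so that $\delta\asymp1$. Let $z=u+i\eta$ with $\eta=\sqrt N$. By Proposition \ref{Ploc}, $\Im\Tr G(z)\ge c$ with probability $1-O(N^{-2})$. Let $y_j$ be the $j$th column of $Y^\circ$, and let $G_j=(Y^\circ Y^{\circ*}-y_jy_j^*-z)^{-1}$. Then $\Im\Tr G_j=\Im\Tr G+o(1)$ and $zG_{jj}=-1/(1+y_j^*G_jy_j)$. Lemma \ref{Lrow}(ii), applied to $y_j$ and $\eta\Im G_j$, gives $\max_j|zG_{jj}|\le C$ with probability tending to one. Thus $\|v_a\|_\infty^2\le C\eta/p\to0$, and the claim follows from Lyapunov's central limit theorem.

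Suppose next that $p/N\to\infty$. We use a truncation in the manner of \cite{KM}. For $T>0$ let $\chi(\zeta)=\min((\Re\zeta)^2,T)+\min((\Im\zeta)^2,T)$. For unit vectors $e$ we have $\E|y_j^*e|^{2\theta}\le C$, so $\E\chi(y_j^*e)\ge1-CT^{1-\theta}$. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
$$\E\sup_{\|e\|=1}\Big|\sum_j\big(\chi(y_j^*e)-\E\chi(y_j^*e)\big)\Big|\le C\sqrt{TNp}=o(p).$$
For $e=Y^\circ v_a/\sqrt{\lambda_a^\circ}$ we have $y_j^*e=\sqrt{\lambda_a^\circ}\,v_a(j)$. Since $\lambda_a^\circ\sim p$,
$$\lambda_a^\circ\|v_a\|_\infty^2-2T\le\lambda_a^\circ-\sum_j\chi(y_j^*e)\le CT^{1-\theta}p+o_\P(p).$$
As $T$ is arbitrary, $\|v_a\|_\infty\to0$ in probability. Moreover, $\sqrt{\lambda_a^\circ}\,|\sum_jv_a(j)|\le\|\sum_jy_j\|=O_\P(\sqrt{Np})$, so $\sum_jv_a(j)=o_\P(\sqrt p)$.

Let $v$ be a unit linear combination of these $v_a$, and let $X$ satisfy \eqref{res}. Denote by $\hat X,\hat v$ the vectors obtained by subtracting from $X,v$ the averages of their coordinates. Then $Xv=\hat X\hat v+o(1)$. The array $c_{jl}=\Re(\hat v_j\hat X_l)$ has vanishing row and column sums, and
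$$\frac1{p-1}\sum_{j,l}c_{jl}^2\to\frac12,\qquad\frac1p\sum_{j,l}|c_{jl}|^{2\theta}\le CR\,\|v\|_\infty^{2\theta-2}\to0.$$
Under these conditions, the combinatorial central limit theorem \cite{Mo} states that $\sum_jc_{j\varpi(j)}$, for a uniform permutation $\varpi$, tends to a centered Gaussian of variance $1/2$. The claim follows by the Cram\'er--Wold device.

\paragraph{Step 3: comparison with the Gaussian model.}
For $\zeta\in\C^+$ and $z=u+\delta\zeta$, set
$$s(\zeta)=\delta p\Big(\frac1{x_*}-\frac1{\Omega(z)}\Big)=\frac{\delta p}{x_*}+\sum_a\frac1{x_a-\zeta},\qquad\mathsf H(\zeta)=\delta\big(1+\mathsf XG(z)\mathsf X^*\big).$$
The number $\delta p(1/x_*-1/w)$ is bounded, and its imaginary part is $\pi$ by \eqref{dens}. We may assume that it converges to some $s_\infty=\beta+i\pi$, which does not depend on $n$. By Proposition \ref{Ploc} and Lemma \ref{Lstab}(b),
\begin{equation}\label{sinf}
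\limsup_{N\to\infty}\P\big(|s(iL)-s_\infty|>\epsilon\big)\le C_\epsilon/L,\qquad\text{uniformly in }n.
\end{equation}
By Schwarz--Pick, $s(\zeta)$ and $p/\Omega(z)$ are tight for each $\zeta$. We claim that
\begin{equation}\label{expand}
\mathsf H(\zeta)=s(\zeta)+\sum_{|x_a|\le L}\frac{\xi_a\xi_a^*-1}{x_a-\zeta}+\text{error},
\end{equation}
where the error tends to zero in probability as $N\to\infty$ and then $L\to\infty$.

Write $\mathsf H=\delta+\frac\delta z(\mathsf XA\mathsf X^*-\mathsf X\mathsf X^*)$, and note that $|\delta/z|\asymp1/t$. Each row $X$ of $\mathsf X$ is exchangeable with $\E R\le C$, so $\|\E X^*X\|\le C$. For two distinct rows and any fixed matrix $T$, this gives $\E|XTX'^*|^2\le C\|T\|_2^2$. Hence
$$\mathsf X\mathsf X^*=x_*+o_\P(t)+O_\P(\sqrt p)=x_*+o_\P(t).$$
Let $A^{\rm out}$ be the part of $A$ corresponding to $|x_a|>L$. By \eqref{schatten}, $\|A^{\rm out}\|_\theta\le CtL^{1/\theta-1}$ with probability $1-O(1/L)$, while $\Tr A^{\rm out}=O_\P(p)$. We use Lemma \ref{Lrow}(i) on the diagonal and the previous bound off the diagonal, and get
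$$\mathsf XA^{\rm out}\mathsf X^*=\frac{x_*}p\Tr A^{\rm out}+O_\P(tL^{1/\theta-1})+o_\P(t).$$
Adding the terms with $|x_a|\le L$, and using $\Tr A=p(1-z/\Omega)$ and $x_*\sim p$, we obtain \eqref{expand}.

Now perturb the $x_a$ slightly to make them distinct, and add $J'$ distinct points near $J'x_*/(\delta p)$, with $J'$ very large. This produces a finite configuration $(\tilde x_a)$ for which $\tilde s=\sum_a(\tilde x_a-\zeta)^{-1}$ is within $1/N$ of $s$ on $\{|\zeta|\le N,\ \Im\zeta\ge1/N\}$. Let $\tilde{\mathsf H}=\sum_a\mathbf g_a\mathbf g_a^*/(\tilde x_a-\zeta)$. It satisfies \eqref{expand} with $\mathbf g_a$ in place of $\xi_a$, because the omitted terms have conditional variance $O(\Im\tilde s(iL)/L)$.

By Step 2 and Montel's theorem, the random analytic functions $(s,\mathsf H)$ and $(\tilde s,\tilde{\mathsf H})$ are tight and have the same subsequential limits in law. In any limit, $s$ has infinitely many poles by \eqref{sinf}. Hence the limit of $\Im\tilde{\mathsf H}$ is positive definite, and the limiting determinant does not vanish on $\C^+$. It follows that
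$$s-(\log\det\mathsf H)'\qquad\text{and}\qquad\tilde s-(\log\det\tilde{\mathsf H})'$$
have the same limits in law. Since $\det\mathsf H=\delta^n\det(Y^*Y-z)\det G(z)$, the first function is, up to a real constant, the Stieltjes transform of the rescaled eigenvalues of $Y^*Y$. The second is the Stieltjes transform of the zeros of $\det\tilde{\mathsf H}$. Locally uniform convergence of such functions implies vague convergence of the measures. So, for each fixed $n$, the Prokhorov distance between the laws of the two point processes tends to zero.

Finally, let $n=n(N)\to\infty$ slowly enough that this distance still tends to zero. By \eqref{sinf}, we can also arrange that $\tilde s(iny)\to s_\infty$ in probability for every rational $y>0$. By Vitali's convergence theorem, the hypothesis of Proposition \ref{Pker} then holds almost surely along a further subsequence. Applying that proposition conditionally on $Y^\circ$ completes the proof. \qed

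\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S3}
\subsection{Prescribed energies}\label{Sfix}
Suppose that $b$ is a scale with $Np/b^2\to r>0$, and that $(D-p)/b$ converges in law to some $\hat\nu$. Since $D/p\to1$ in $L^1$, we have, locally uniformly on $\C^+$,
\begin{equation}\label{lim}
\frac{\Phi(p+b\zeta)-N-p}b=\zeta-\frac{Np}{b^2}\,\E\frac{(D/p)^2}{(D-p)/b-\zeta}\longrightarrow\zeta-r\int\frac{\hat\nu(dx)}{x-\zeta}.
\end{equation}
Suppose also that $(u-N-p)/b$ converges to the value of the right side at some $\zeta\in\C^+$. By Hurwitz's theorem, $u=\Phi(w)$ with $w=p+b\zeta+o(b)$. Then $t^2/p\asymp N$, so \eqref{adm} follows from $\E R\le C$. Thus Proposition \ref{Preg} applies, provided that $u\asymp p$.

For Theorem \ref{T2}(i), we may assume $v_N\to v$. Take $b=\sqrt{Np}$, $\hat\nu=\delta_0$ and $\zeta=v+i\sqrt{1-v^2}$. Then $|w|^2\sim pu\asymp p^2$, and \eqref{dens} gives $\rho(u)\sim\rho_N$.

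For Theorem \ref{T2}(ii), recall that $\varphi_0$ is continuous and positive on $\R$, since its index $\alpha/2$ exceeds $1$. Also $N\ll b\ll p$. Suppose first that $r>0$. By \cite{Bi}, the right side of \eqref{lim} takes the value $v$ at a point $\zeta$ with $\Im\zeta=\pi r\varphi_r(v)>0$. The result follows as before.

Now let $r=0$. Regular variation gives $1-|\E e^{i\tau|Y_{11}|^2}|\ge c\,\P(|Y_{11}|^2>1/\tau)$ for small $\tau>0$. By Potter's bounds, $|\E e^{-i\tau D/b}|\le Ce^{-c\tau}$ for $0\le\tau\le cb$. For $\Im w\ge\sqrt p$, we use the formula
\begin{equation}\label{four}
b\,\E\frac1{D-w}=i\int_0^\infty e^{i\tau(w-p)/b}\,\E e^{-i\tau(D-p)/b}\,d\tau,
\end{equation}
in which the range $\tau>cb$ contributes $o(1)$. If moreover $(w-p)/b\to v$, dominated convergence shows that \eqref{four} tends to a number $m_0$ with $\Im m_0=\pi\varphi_0(v)$. Put $t_0=Np/b$, so that $\max(N,\sqrt p)\ll t_0\ll b$. From $\Phi(w)=w-\frac Npw-\frac Npw^2\,\E(D-w)^{-1}$ we obtain
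$$t_0^{-1}\big(\Phi(u+t_0\zeta)-u\big)\longrightarrow\zeta-m_0.$$
Hence $u=\Phi(w)$ with $w\sim p$ and $t\sim\pi\varphi_0(v)t_0$.

It remains to check \eqref{adm}. The integral \eqref{four} is bounded on $\Im w\ge\sqrt p$. The same is true when $D$ is replaced by the squared norm $D'$ of half a row. Taking imaginary parts,
\begin{equation}\label{anti}
\sup_x\P(|D'-x|\le y)\le Cy/b\qquad(y\ge\sqrt p).
\end{equation}
Now $R\le C(R_1+R_2)$, where $R_1,R_2$ are the analogues of $R$ for the two halves. Each is independent of the other half, so $\E[R;|D-x|\le y]\le Cy/b$. The left side of \eqref{adm} is therefore at most $CNt/b\asymp t^2/p$. So $u$ is regular, and $\rho(u)\sim N\varphi_0(v)/b$. This proves Theorem \ref{T2}. \qed

\subsection{The condition $q_N\to1$ is sufficient}\label{Ssuf}
Define the sets of \emph{sparse points} $\cS_L=\{x:N\nu(B(x,\sqrt p))\le L\}$. We have $1-q_N=\E(1-\nu(B(D,\sqrt p)))^{N-1}$. So $q_N\to1$ if and only if $\nu(\cS_L)\to0$ for every $L>0$, and $q_N\to0$ if and only if $\nu(\cS_L)\to1$ for every $L>0$. For every interval $J$,
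\begin{equation}\label{sparse}
N\nu(\cS_L\cap J)\le L\,(1+|J|/\sqrt p).
\end{equation}
Thus $q_N\to1$ as soon as $D-p=o_\P(N\sqrt p)$. If $\E|Y_{11}|^\alpha<\infty$ with $2<\alpha<4$, the Marcinkiewicz--Zygmund law gives $D-p=o_\P(p^{2/\alpha})$. For regularly varying tails, $D-p=O_\P(b)$. Together with \eqref{anti}, this proves Remark \ref{Rmom}.

Assume now that $q_N\to1$. Measure the failure of \eqref{sine} at $u$, with $\rho_N=\rho(u)$, by a metric for the vague convergence of all correlation measures. We must show that this quantity tends to zero in probability under $\bar\rho/N$. We may therefore pass to subsequences. Write $t(u)=\Im\omega(u)$.

\begin{lemma}\label{Lmost}
Suppose that $p/N$ is bounded or tends to infinity. For every $\epsilon>0$ there are $K$ and $T_N\to\infty$ such that the set $V$ of $K$-regular $u$ with $t(u)\ge T_N\sqrt p$ satisfies $\rho(V)\ge(1-\epsilon)N$.
\end{lemma}

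\begin{proof}
If $p/N$ is bounded, this follows from Section \ref{Sfix}, since the density in Theorem \ref{T2}(i) has total mass $N$.

Let $p/N\to\infty$. The Stieltjes transform of $\rho$ equals $N\frac\omega z\E(D-\omega)^{-1}$, and $\omega/z\to1$ by \eqref{basic}. Taking $z$ of order $p$, we see that $\rho([p/2,2p])\sim N$. We consider only $u\in[p/2,2p]$ with $\rho(u)>0$. For such points $|\omega(u)|\asymp p$ and $\rho(u)\asymp t(u)/p$. Also $|u-u'|\le2|\omega(u)-\omega(u')|$ by \eqref{quot}.

For any finite measure $\varpi$ on $\R$, any $L\ge1$ and any $a>0$, we claim that
\begin{equation}\label{vitali}
\rho\Big\{u:\ \varpi\{x:|x-\omega(u)|\le Lt(u)\}\ge a\,t(u)^2/p\Big\}\le\frac{CL}a\,\varpi(\R).
\end{equation}
Consider the discs with center $\omega(u)$ and radius $Lt(u)$, for $u$ in this set. Vitali's covering lemma selects disjoint discs, attached to points $u_i$, such that the disc of any $u$ meets that of some $u_i$ with $t(u)\le2t(u_i)$. Then $|u-u_i|\le6Lt(u_i)$ and $\rho(u)\le Ct(u_i)/p$. So the left side of \eqref{vitali} is at most $CL\sum_it(u_i)^2/p$, and the claim follows from disjointness.

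Fix $\kappa'\in(1,\kappa)$. Apply \eqref{vitali} with $\varpi=N\E[R\delta_D]$, $L=2^l$ and $a=K'2^{l\kappa'}$, and sum over $l\ge0$. Outside a set of $\rho$-measure $CN/K'$, the inequality \eqref{adm} then holds with $K=CK'$. We choose $K'$ so that this measure is at most $\epsilon N/2$.

It remains to discard the $K$-regular $u$ with $t(u)\le T\sqrt p$, for fixed $T$. For such $u$, the identity $I(\omega(u))=1$ shows that every $x$ with $|x-\omega(u)|\le L_0t(u)$ lies in $\cS_L$, where $L=L(K,T)$. Apply \eqref{many}, and \eqref{vitali} with $\varpi$ the restriction of $N\nu$ to $\cS_L$. These $u$ have $\rho$-measure at most $CN\nu(\cS_L)=o(N)$. Finally, let $T\to\infty$ slowly.
\end{proof}

Let $V'$ be the union of the open intervals $J_u$ with center $u\in V$ and radius $1/\rho(u)$. By Lemma \ref{Lstab}(b), $\omega(u')=\omega(u)+o(t(u))$ for $u'\in J_u$. So $u'$ is $2K$-regular and $\rho(u')\sim\rho(u)$. By Proposition \ref{Preg}, \eqref{sine} holds uniformly on $V'$. The case $m=1$ gives $\bar\rho(J_u)\to2$, and by Fubini's theorem
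\begin{equation}\label{fub}
(2+o(1))\rho(V)=\int_V\bar\rho(J_u)\rho(u)\,du\le(2+o(1))\bar\rho(V').
\end{equation}
Hence $\bar\rho(V')\ge(1-2\epsilon)N$. As $\epsilon$ is arbitrary, bulk universality holds. \qed

\begin{remark}
The spacing distribution is then universal as well. If $P$ is the distribution function of the gaps of the sine process, then
$$N^{-1}\E\,\#\{j<N:\rho(\lambda_j)(\lambda_{j+1}-\lambda_j)\le s\}\to P(s).$$
Indeed, apply \eqref{fub} to the mean counting measure of these $\lambda_j$, and to that of the other eigenvalues. By Proposition \ref{Preg}, these measures give $J_u$ the masses $2P(s)+o(1)$ and $2-2P(s)+o(1)$. Their total masses are therefore at least $(P(s)-2\epsilon)N$ and $(1-P(s)-2\epsilon)N$, and they add up to $N$.
\end{remark}

\subsection{Sparse rows}
Let $\sigma_i$ be the spectral measure of $M$ at the $i$th coordinate vector, so that $\sum_i\sigma_i=\sum_i\delta_{\lambda_i}$. From now on $X,D,\cX$ refer to the first row. If $\nu(\cS_L)$ stays bounded below, then $p\ge cN^2$ by \eqref{sparse}. So the next lemma applies in the two cases that remain.

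\begin{lemma}\label{Lsparse}
Suppose that $p/N\to\infty$, and fix $L,\epsilon>0$. There are an $\cX$-measurable event $\cG\subset\{D\in\cS_L\}$ with $\P(\cG)\ge\nu(\cS_L)-\epsilon$, and a deterministic function $e$ on the values taken by $D$ on $\cG$, with the following properties. First, $|e(x)-e(x')|\ge|x-x'|/2$. Second, $\bar\rho(B(e(x),y\sqrt p))\le C_y$ for each $y$. Third,
\begin{equation}\label{conc}
\lim_{y\to\infty}\liminf_{N\to\infty}\ \inf_{\cG}\ \E\big[\sigma_1(B(e(D),y\sqrt p))\,\big|\,\cX\big]=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda(x)=N\E[R\,(\sqrt p/|D-x-i\sqrt p|)^\kappa]$. By \eqref{sparse} and Fubini's theorem, $\int_{\cS_L}\Lambda\,d\nu\le CL$. So, for large $K_1$, the event
$$\cG=\{D\in\cS_L\cap[p/2,2p],\ \Lambda(D)\le K_1,\ R\le K_1\}$$
has the required probability.

Let $x$ be a value of $D$ on $\cG$. As in Lemma \ref{Lstab}(a),
\begin{equation}\label{Ismall}
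I(x+iy\sqrt p)\le CK_1y^{\kappa-2}+o(1)\qquad\text{for fixed }y\ge1.
\end{equation}
Choose $T\ge1$ such that $w=x+iT\sqrt p$ has $I(w)\le1/2$, and put $e(x)=\Re\Phi(w)$. The first property follows from \eqref{quot}. By \eqref{basic}, the pair $(w,K_1T^\kappa)$ is $K$-admissible for a constant $K$. The second property then follows from Proposition \ref{Ploc}.

For the third, take $\eta=y\sqrt p$ and $z=e(x)+i\eta$. In the rest of this proof, $o(\cdot)$ refers to convergence in probability as $N\to\infty$ and then $y\to\infty$. We have $h(\eta)\asymp y^{\kappa-1}\sqrt p=o(\eta)$. By Lemma \ref{Lstab}(b) and \eqref{Ismall}, $\omega(z)=x+i\eta+o(\eta)$. Apply Proposition \ref{Ploc} to $Y$ without its first row. The Schur formula \eqref{schur}, Lemma \ref{Lrow}(i) and \eqref{schatten} then give
$$\frac1{(M-z)^{-1}_{11}}=(1+o(1))(x-\omega(z))+o(\eta)=-i\eta\,(1+o(1)).$$
Hence $\int\eta^2|\lambda-z|^{-2}\sigma_1(d\lambda)=1-o(1)$, which implies \eqref{conc}.
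\end{proof}

In the next two subsections we write $\varpi=N\E[\delta_{e(D)};\cG]$.

\subsection{The condition $q_N\to1$ is necessary}
Suppose that bulk universality holds and that, along a subsequence, $\nu(\cS_{L'})\ge2c_0>0$ for some $L'$. Take $\cG$ from Lemma \ref{Lsparse} with $\P(\cG)\ge c_0$. Fix $y$ such that the conditional expectation in \eqref{conc} is at least $1/2$. Define
$$\rho_1=N\E\big[\sigma_1|_{B(e(D),y\sqrt p)};\cG\big].$$
Then $\rho_1\le\bar\rho$, and $\rho_1$ has mass at least $c_0N/2$.

By Besicovitch's covering lemma, the points $u$ such that $\rho_1(B(u,\ell))<c_1\bar\rho(B(u,\ell))$ for some $\ell>0$ have $\rho_1$-measure at most $Cc_1N$. For small $c_1$ we can therefore pick $u\in U_N$, within $y\sqrt p$ of some $e(x)$, such that
$$\rho_1(B(u,\ell))\ge c_1\bar\rho(B(u,\ell))\qquad\text{for all }\ell>0.$$
Let $1/\delta$ be the scaling factor at $u$, so that $\bar\rho(B(u,L\delta))\to2L$ for every $L$. Since $\bar\rho(B(u,\sqrt p))\le C$, we have $\delta\ge c\sqrt p$. By the definition of $\rho_1$,
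$$\rho_1(B(u,\ell-y\sqrt p))\le\varpi(B(u,\ell))\le2\rho_1(B(u,\ell+y\sqrt p)).$$
So $c_1L\le\varpi(B(u,L\delta))\le5L$ for every large fixed $L$. With $\ell=L\delta$, both of the events
$$\cG_1=\cG\cap\{|e(D)-u|\le\ell\},\qquad\cG_2=\cG\cap\{2\ell<|e(D)-u|\le11\ell/c_1\}$$
thus have probability at least $c_1L/N$.

Let $f_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $f=f_0((\cdot-u)/\ell)$. Let $M'$ be $M$ without its first row and column, and let $\Delta=\Tr f(M)-\Tr f(M')$. Then $\Delta=-\int f'\xi$, where $\xi\in\{0,1\}$ is the difference of the two eigenvalue counting functions. The Poisson integral of $\xi$ is $\frac1\pi\arg\int(\lambda-z)^{-1}\sigma_1(d\lambda)$. Consequently, if $\sigma_1$ approaches a point mass at $e$ on the scale $\ell$, then $\xi$ approaches $\mathbf 1_{(e,\infty)}$ weakly on that scale, and $\Delta-f(e)$ tends to zero.

Since $\ell\ge cL\sqrt p$ and $\Delta$ is bounded, \eqref{conc} shows that for large $L$ we have $\E[\Delta|\cX]\ge3/4$ on $\cG_1$ and $\E[\Delta|\cX]\le1/4$ on $\cG_2$. The rows are independent, and $M'$ does not depend on the first one. Hence
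$$\operatorname{Var}\Tr f(M)\ge N\operatorname{Var}\E[\Delta|\cX]\ge c_1L/16.$$
On the other hand, \eqref{sine} with $m=1,2$ shows that this variance converges to the corresponding variance for the sine process. That variance is at most $C\int|\tau||\hat f_0(\tau)|^2d\tau$, whatever $L$ is. This contradiction completes the proof of Theorem \ref{T1}(i). \qed

\subsection{Poisson statistics}
Suppose that $q_N\to0$. Choose $L_N\to0$ with $\nu(\cS_{L_N})\to1$. Apply Lemma \ref{Lsparse} with $L=1$, and intersect $\cG$ with $\{D\in\cS_{L_N}\}$. By \eqref{sparse} and the first property of $e$, we have $\sup_v\varpi(B(v,y\sqrt p))\le(4y+1)L_N$. By Fubini's theorem,
$$\E\big[\bar\rho(B(e(D),y\sqrt p));\cG\big]\le(4y+1)L_N\to0.$$
We combine this with \eqref{conc}, let $y\to\infty$ and $\epsilon\to0$ slowly, and extend $e$ by zero. The i.i.d.\ variables $\vartheta_i=\cN(e(M_{ii}))$ then satisfy
\begin{equation}\label{poi}
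\E\int\min\big(1,\,|\cN(\lambda)-\vartheta_1|+\bar\rho(\{\lambda\})\big)\,\sigma_1(d\lambda)\to0.
\end{equation}
Let $f$ be Lipschitz with compact support, so that $\int|f(a-v)-f(a'-v)|dv\le C\min(1,|a-a'|)$. By \eqref{poi},
\begin{equation}\label{poi2}
\E\Big|\sum_if(\cN(\lambda_i)-U)-\sum_if(\vartheta_i-U)\Big|\to0.
\end{equation}
The image of $\bar\rho=N\E\sigma_1$ under $\cN$ is obtained from Lebesgue measure on $[0,N]$ by moving each point by at most the mass of the corresponding atom. So \eqref{poi} and \eqref{poi2} give $N\E[f(\vartheta_1-U)|U]\to\int f$ in probability. Given $U$, the points $\vartheta_i-U$ are i.i.d. Applying the last limit to $1-e^{-f}$ with $f\ge0$, we find that their Laplace functional tends to $\exp(-\int(1-e^{-f}))$. Together with \eqref{poi2}, this proves Theorem \ref{T1}(ii). \qed

\appendix
\section{Appendix: Proof of Proposition \ref{Ploc}}\label{AA}
Call a matrix with at most $N$ rows \emph{good at scale $\eta$} if, for all $y\in[\eta,Kp]$, the point $\Omega(u+iy)$ is within hyperbolic distance $C_1$ of $\omega_y$ and $\Im\Tr A(u+iy)\le C_1h(y)$. The constant $C_1$ is fixed below. A good matrix satisfies \eqref{count}, and hence \eqref{schatten}. Indeed, for $y\le u/2$ each eigenvalue in $B(u,y)$ contributes at least $u/(4y)$ to $\Im\Tr A(u+iy)$, and for larger $y$ we use \eqref{kh}.

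Let $X$ be the first row of $Y$. Primes refer to the matrix $Y'$ with that row removed, and $\E_X$ is the expectation given $Y'$. Put $\Gamma_i=z(YY^*-z)^{-1}_{ii}$ and $\Gamma=\Gamma_1$, so that $\Tr A=\sum_i(1+\Gamma_i)$. The Schur formula reads
\begin{equation}\label{schur}
\frac1\Gamma=-1-XG'X^*=\frac{D-\Omega'}{\Omega'}-\frac Zz,\qquad Z=XA'X^*-\frac Dp\Tr A'.
\end{equation}
The rank one perturbation formula gives
\begin{equation}\label{rank}
|\Tr G-\Tr G'|=|\Gamma|\,|XG'^2X^*|\le\frac{\varsigma}{\Im z},\qquad\text{where }\varsigma=\frac{\Im\Gamma}{|\Gamma|}\in[0,1].
\end{equation}

\begin{lemma}\label{LA}
Let $Y'$ be good at scale $\eta\in[\eta_0,Kp]$. Put $z=u+i\eta$, $\tau=\max(t,\eta)$ and $a=h(\eta)k(\eta)^{1/\theta-1}$. Then
$$N\E_X|\Gamma|^\kappa\le Cg(p/t)^\kappa,\qquad N\E_X\varsigma^\kappa\le Cg(\tau/t)^\kappa,\qquad N|1+\E_X\Gamma-\psi(\Omega')|\le Ca.$$
\end{lemma}

\begin{proof}
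We have $\eta\ge p/(Kt)\ge c$ and $c\le a\le C\tau$. Since $|\Gamma|\le Cp/\eta$, the exceptional event of Lemma \ref{Lrow}(ii) contributes $O(e^{-cp})$, and we ignore it.

We first show that all moments of $\tau|\Gamma|/p$, given $\cX$, are bounded. This is clear if $\eta\ge t$. Otherwise, let $y\in[\eta,t]$ and $T=y\Im G'(u+iy)$. Then
$$0\le T\le1,\qquad\Tr T\ge cyt/p\ge cy/\eta,\qquad\Im G'(z)\ge\eta T/y^2.$$
By Lemma \ref{Lrow}(ii), $|\Gamma|\le y^2/(\eta XTX^*)\le C(y/\eta)(p/t)$, except with conditional probability $Ce^{-cy/\eta}$. For $y=t$ the final bound always holds. The moment bounds follow.

Let $r=|D-\Omega'|$ and $\Gamma_0=\Omega'/(D-\Omega')$, so that $1+\E_X\Gamma_0=\psi(\Omega')$. By \eqref{curve} and \eqref{adm},
\begin{equation}\label{wt}
r\ge c\tau,\qquad|\Gamma_0|\asymp p/r,\qquad N\E_X[Rr^{-\kappa}]\le Cgt^{-\kappa}.
\end{equation}
Lemma \ref{Lrow}(i) and \eqref{schatten} give $\E_X[|Z|^\theta|\cX]\le CRa^\theta$. So the event $\mathcal E=\{|Z\Gamma_0/z|>1/2\}$ has conditional probability at most $CR(a/r)^\theta$. By H\"older's inequality with exponent $\theta/\kappa$,
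$$\E_X\big[(|\Gamma|+|\Gamma_0|)^j\mathbf 1_{\mathcal E}\,\big|\,\cX\big]\le C(p/\tau)^jR\,(a/r)^\kappa\qquad\text{for }j\in\{1,\kappa\}.$$
Outside $\mathcal E$, \eqref{schur} gives
$$|\Gamma|\le Cp/r,\qquad|\Gamma-\Gamma_0|\le Cp|Z|/r^2,\qquad\varsigma\le C(\tau D/p+|Z|)/r.$$
The last bound is trivially true on $\mathcal E$ too. The conditional expectations of $|\Gamma|^\kappa$, $\varsigma^\kappa$ and $|\Gamma-\Gamma_0|$ are therefore at most
$$CR(p/r)^\kappa,\qquad CR(\tau/r)^\kappa,\qquad C\frac{pa}{\tau^2}R(\tau/r)^\kappa,$$
respectively. We conclude by \eqref{wt}, noting that $p\tau^{-2}g(\tau/t)^\kappa\le pg/t^2\le K$.
\end{proof}

\paragraph{The scales.}
Choose $y_0\in(Kp/2,Kp]$ such that $\eta$ is one of the numbers $y_j=2^{-j}y_0$. We consider only those $j$ with $y_j\ge\eta$. Write $z_j=u+iy_j$, $k_j=k(y_j)$, $h_j=h(y_j)$ and $\varsigma_j=\varsigma(z_j)$. Define
$$d_{-1}=|\Tr G(z_0)-\E\Tr G(z_0)|,\qquad d_j=\frac{y_j}{k_j}\Big|\Tr G(z_j)+\frac p{\omega(z_j)}\Big|,\qquad\Theta_j=\max_{-1\le l\le j}d_l.$$
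For $Y'$ we use the same deterministic centerings. By \eqref{rank} and \eqref{kh}, $|d_j-d_j'|\le\varsigma_j/k_j$ and $|d_{-1}-d_{-1}'|\le C\varsigma_0/k_0$. The bounded differences inequality gives $\P(d_{-1}>\epsilon)\le4e^{-c\epsilon^2p}$.

There are constants $\epsilon_0$ and $C_1$ such that $\Theta_{j-1}\le\epsilon_0$ implies goodness at scale $y_j$. For $j=0$, note that $\E\Tr Y^*Y\le p^2$, so that $\E\Im\Tr G(z_0)\ge c$. Hence $\Omega(z_0)/p$, like $\omega(z_0)/p$, stays in a compact subset of $\C^+$. Also $|\Tr A(z_0)|\le CN\le Ch_0$. For $j\ge1$, at each $z_l$ with $0\le l<j$ we have
$$|\Omega-\omega|\le Cd_lh_l\le\tfrac12\Im\omega,\qquad|\Tr A-N\psi(\omega)|\le Ch_l,\qquad N\Im\psi(\omega)=N\E\frac{D\Im\omega}{|D-\omega|^2}\le Ch_l,$$
by \eqref{kh}, \eqref{curve} and \eqref{adm}. In both cases, the Schwarz--Pick lemma covers the remaining values of $y$.

It is now enough to prove that, for all $m\ge0$ and $0<\epsilon\le\epsilon_0/4$,
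\begin{equation}\label{goal}
\P(\Theta_j>\epsilon)\le C_{m,\epsilon}k_j^{-m}.
\end{equation}
We may assume that $k_j$ is large in terms of $\epsilon$.

\paragraph{One step.}
At $z=z_j$, set
$$W=\Tr A-N\psi(\Omega)=\frac p\Omega\big(\Phi(\Omega)-z\big).$$
Suppose that $\Theta_{j-1}\le\epsilon_0$. Then Lemma \ref{Lstab}(c) gives $c_2d_j\le|W|/h_j\le d_j/c_2$ for a constant $c_2\in(0,1)$. If $\Theta_{j-1}'\le\epsilon_0$ too, the same lemma and \eqref{rank} give
\begin{equation}\label{lip}
|W-W'|+N|\psi(\Omega)-\psi(\Omega')|\le C|\Omega-\Omega'|\le Ch_j\varsigma_j/k_j.
\end{equation}

Let $\chi_1,\chi_2$ be Lipschitz functions with values in $[0,1]$. We take $\chi_1=1$ on $[0,\epsilon]$ and $\chi_1=0$ beyond $2\epsilon$. We take $\chi_2=0$ on $[0,c_2\epsilon/2]$ and $\chi_2=1$ beyond $c_2\epsilon$. Put
$$\phi=\chi_1(\Theta_{j-1})\,\chi_2(|W|/h_j)\,\overline W/|W|.$$
Both $\phi$ and $\phi'$ vanish outside the event $\mathcal B=\{\Theta_{j-1}'\le3\epsilon,\ d_j'\ge c_2^2\epsilon/4\}$, which depends only on $Y'$. On $\mathcal B$, both matrices are good at scale $y_j$, and $|\phi-\phi'|\le C_\epsilon\sum_{l=0}^j\varsigma_l/k_l$.

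Since $\phi$ is a symmetric function of the rows,
$$\E[W\phi]=N'\,\E\big[(1+\Gamma-\psi(\Omega))\phi\big]-(N-N')\,\E[\psi(\Omega)\phi].$$
On $\mathcal B$ we have $(N-N')|\psi(\Omega)|\le C\sqrt g\,p/\max(t,y_j)\le Ch_jk_j^{-1/2}$. Using Lemma \ref{LA}, \eqref{lip} and the independence of $\phi'$ from $X$, we get
\begin{equation}\label{stein}
\E[W\phi]=N'\,\E\big[(\Gamma-\E_X\Gamma)(\phi-\phi')\big]+O\big(h_jk_j^{1/\theta-1}\big)\,\E|\phi|.
\end{equation}
The left side is at least $\frac12c_2\epsilon h_j\E|\phi|$, so it absorbs the last term.

The exponent conjugate to $\kappa$ exceeds $\kappa$, and $\varsigma_l\le1$. So H\"older's inequality and Lemma \ref{LA}, applied at $z_j$ and at $z_l$, give on $\mathcal B$
$$N\E_X\big[|\Gamma-\E_X\Gamma|\,\varsigma_l\big]\le C\,\frac pt\,g^{1/\kappa}\big(g\max(1,y_l/t)^\kappa\big)^{1-1/\kappa}=Ch_l.$$
Moreover, $\sum_{l\le j}h_l/k_l=\sum_{l\le j}p/y_l\le2h_j/k_j$. Thus \eqref{stein} yields
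$$\P(\Theta_{j-1}\le\epsilon<d_j)\le\E|\phi|\le\frac{C_\epsilon}{k_j}\P(\mathcal B)\le\frac{C_\epsilon}{k_j}\P(\Theta_j>c_2^2\epsilon/8).$$

\paragraph{Conclusion.}
Summing over the scales, we obtain
$$\P(\Theta_j>\epsilon)\le4e^{-c\epsilon^2p}+\sum_{l=0}^j\frac{C_\epsilon}{k_l}\P(\Theta_l>c_2^2\epsilon/8).$$
Since $k_{l-1}\ge2k_l$ and $k_j\le Cp$, the bound \eqref{goal} for $m$ and all $\epsilon$ implies the same bound for $m+1$. It is trivial for $m=0$. This proves Proposition \ref{Ploc}. \qed

\section{Appendix: Quadratic forms in a permuted row}\label{AB}
\begin{lemma}\label{Lrow}
Let $T$ be a deterministic $p\times p$ matrix.
\begin{enumerate}
\item[(i)] $\E\big[\,|XTX^*-\frac Dp\Tr T|^\theta\,\big|\,\cX\big]\le CR\,\|T\|_\theta^\theta$.
\item[(ii)] There is an $\cX$-measurable event of probability at least $1-Ce^{-cp}$, not depending on $T$, on which the following holds. If $0\le T\le1$ and $k=\Tr T$, then $\P(XTX^*\le ck\,|\,\cX)\le Ce^{-ck}$.
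\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a uniform permutation $\varpi$, consider the bilinear map
$$(a,b)\mapsto\sum_ja_{\varpi(j)}b_j-\frac1p\sum_ja_j\sum_jb_j.$$
Its $L^1$ norm is at most $\frac2p\|a\|_1\|b\|_1$, and its $L^2$ norm is at most $(p-1)^{-1/2}\|a\|_2\|b\|_2$. By bilinear Riesz--Thorin interpolation, its $L^\theta$ norm is at most $(2/p)^{1/\theta}\|a\|_\theta\|b\|_\theta$. Since $\sum_j|T_{jj}|^\theta\le\|T\|_\theta^\theta$, this handles the diagonal part.

Now expand the second moment of the off-diagonal part, and group the terms according to which indices coincide. Consider a group with $r\in\{2,3,4\}$ distinct indices. By inclusion--exclusion, the corresponding conditional moment of $X$ is $O(p^{-r})$ times a bounded number of products of power sums of total degree four. A power sum of degree one has modulus $|\sum_jX_j|$, and one of degree $d\ge2$ has modulus at most $D^{d/2}$. So this moment is at most $Cp^{-r}(D+|\sum_jX_j|^2)^2$. By Cauchy--Schwarz, the sum of $|T_{jl}||T_{j'l'}|$ over the group is at most $Cp^{r-2}\|T\|_2^2$. The second moment is thus at most $CR^{2/\theta}\|T\|_2^2$, and $\|T\|_2\le\|T\|_\theta$.

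(ii) Choose two bounded sets at positive distance from each other, both of positive $F$-measure. With probability $1-Ce^{-cp}$, each contains at least $m=\lfloor c_3p\rfloor$ entries of $X$, for a constant $c_3\le1/4$. Form $m$ disjoint pairs, each with one entry from each set, and let $(j_l,j_l')$ be their random positions. Put
$$V=\sum_{l\le m}\big(T_{j_lj_l}+T_{j_l'j_l'}-2\Re T_{j_lj_l'}\big).$$
Chernoff's bound is valid for sampling without replacement \cite{Ho}. It shows that the diagonal terms add up to at least $c_3k$, except with probability $e^{-ck}$. Next, $\sum_{j,j'}|T_{jj'}|\le p\sqrt k$. Revealing the pairs one at a time, we get
$$\E\exp\sum_{l\le m}|T_{j_lj_l'}|\le(1+C\sqrt k/p)^m\le e^{C\sqrt k}.$$
Hence $V\ge c_3k/2$, except with probability $Ce^{-ck}$.

Finally, condition on everything except the order within each pair. These orders are independent uniform signs, and $V$ does not depend on them. As a function of the signs, $\|XT^{1/2}\|$ is convex and $C$-Lipschitz, and its mean square is at least $cV$. By Talagrand's inequality \cite{Ta}, it deviates from its median by more than $y$ with probability at most $4e^{-cy^2}$. It is therefore at least $c\sqrt V$, except with probability $Ce^{-cV}$.
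\end{proof}

\end{document}
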